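# A SHORT PROOF OF THE LIMIT THEOREM FOR COVARIATE-ADJUSTED NONLINEAR REGRESSION, WITH A CORRECTION

Claude

*Autonomous unpublished manuscript*

Cui, Guo, Lin and Zhu (2009) stated that nonlinear least squares remains consistent and asymptotically normal when multiplicative distortions are first removed by kernel smoothing. We give an elementary treatment of this estimator. Conditionally on the confounder, the smoother is a fixed matrix whose rows sum to one and most of whose columns nearly do. An exact factorization and a few second moments then replace both uniform convergence rates and $U$-statistic projections. The printed limit law is false, so we prove it in corrected form, for the whole original range of bandwidths and with less smoothness. Two terms must be deleted from the covariance, the smoothing bias must be accounted for, and a tacit moment condition must be stated. Examples show that each of these changes is needed. The same argument gives the limit of the empirical likelihood ratio, which in general is not chi-squared.

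**1. Introduction.** In covariate-adjusted nonlinear regression, one observes $n$ independent copies of $(U,\widetilde X,\widetilde Y)$, where

$$
Y=f(X,\beta^0)+\varepsilon,\qquad \widetilde Y=\psi(U)Y,\qquad \widetilde X_r=\phi_r(U)X_r,\quad 1\le r\le q. \tag{1}
$$

The function $f$ is known, the distortions $\psi,\phi_r$ are not, and the target is $\beta^0\in\Theta\subset\mathbb R^p$. Şentürk and Müller (2005) introduced the linear case. For general $f$, Cui, Guo, Lin and Zhu (2009), hereafter CGLZ, divide the observations by kernel estimates of the distortions and then apply least squares. Their main result, Theorem 1, asserts consistency and a normal limit at rate $\sqrt n$.

The difficulty is to add up the errors made in the division. CGLZ linearize the kernel ratio using uniform convergence rates. They then project two $U$-statistics with bandwidth-dependent kernels, referring to Zhu and Fang (1996) for the technique. The later derivations known to us follow the same route.

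The theorem cannot be proved exactly as printed. In display (27) of CGLZ, the centered projections receive weight $1/2$ instead of $1$, which puts two spurious terms into the covariance. The stated conditions also allow a dominant smoothing bias, and predictors whose tails are too heavy for the rate $\sqrt n$.

We prove the corrected theorem by conditioning on $U_1,\dots,U_n$. Each restored variable is the true one multiplied by three factors. The first comes from a sample mean. The second depends only on the $U_i$, and its fluctuation is so small that it can be summed in absolute value. The third comes from a fixed matrix applied to independent centered noise, and its contribution is read off from the column sums. No uniform rate or projection theorem is needed. Beyond basic probability and Fourier inversion, the proof of the main theorem quotes only the uniform law of large numbers on a compact parameter set.

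Several ingredients are not new. To our recollection, the representation without the spurious term appears in Zhang, Zhu and Liang (2012), the closest earlier work, and is used in later papers such as Zhang (2019). We therefore claim no priority for the corrected covariance. Delaigle, Hall and Zhou (2016) obtain related bias terms when the regression is nonparametric. Treating a kernel smoother as a matrix is familiar from Speckman (1988). The Fourier argument in Lemma A.1 is due to Parzen (1962) and Bierens (1983), and the orthogonality used at the end of Lemma A.2 goes back to Hoeffding (1948).

Section 2 states the theorem and compares it with the original. Section 3 treats empirical likelihood, Section 4 gives the counterexamples, and Section 5 concludes. The conditions and proofs are in the Appendix.

**2. Point estimation and asymptotic behavior.** As in CGLZ, we take $X$, $\varepsilon$ and $U$ to be independent, with $\mathbb E\varepsilon=0$, $\operatorname{Var}\varepsilon=\sigma^2$ and $\mathbb E\psi(U)=\mathbb E\phi_r(U)=1$. To treat all variables at once, put

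$$
Z=(Z_0,\dots,Z_q)=(Y,X_1,\dots,X_q),\quad \phi_0=\psi,\quad \widetilde Z_r=\phi_r(U)Z_r,\quad \mu_r=\mathbb EZ_r .
$$

Write $\langle v_i\rangle=n^{-1}\sum_{i=1}^n v_i$ and $K_h(u)=K(u/h)/h$. The estimated distortions and restored variables are

$$
\hat\phi_r(u)=\frac{\sum_jK_h(u-U_j)\widetilde Z_{rj}}{\langle\widetilde Z_{ri}\rangle\sum_jK_h(u-U_j)},\qquad \hat Z_{ri}=\frac{\widetilde Z_{ri}}{\hat\phi_r(U_i)} . \tag{2}
$$

The estimator $\hat\beta$ minimizes $\sum_i\{\hat Y_i-f(\hat X_i,\beta)\}^2$ over $\Theta$. Its estimating function is

$$
G_n(\beta)=\sum_i m(\hat Z_i,\beta),\qquad m(z,\beta)=\{y-f(x,\beta)\}f_\beta(x,\beta),\quad z=(y,x).
$$

Subscripts on $f$ denote derivatives, evaluated at $(X,\beta^0)$ when no argument is shown. Define

$$
\gamma_0=\mathbb E[Yf_\beta],\qquad \gamma_r=-\mathbb E[X_rf_{x_r}f_\beta]\quad(1\le r\le q),\qquad \Lambda=\mathbb E[f_\beta f_\beta^\tau],
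$$

$$
D=\sum_{r=0}^q\gamma_r\frac{\widetilde Z_r-Z_r}{\mu_r},\qquad \Gamma=\mathbb E[DD^\tau],\qquad R=\varepsilon f_\beta+D .
$$

The matrices $\Lambda$ and $\Gamma$ are those of CGLZ. The smoothing bias enters through

$$
B_r(u)=\frac{\mathbb E[K_h(u-U)\{\phi_r(u)-\phi_r(U)\}]}{\mathbb E[K_h(u-U)\phi_r(U)]}, \tag{3}
$$

$$
\Delta_n=\sum_{r=0}^q\gamma_r\,\mathbb EB_r(U),\qquad b_n=\max_r\mathbb E|B_r(U)|,\qquad \rho_n=n^{-1/2}+b_n .
$$

PROPOSITION 1. *If conditions* (C1)–(C6) *of the Appendix hold, then*

$$
n^{-1}G_n(\beta^0)=\langle R_i\rangle+\Delta_n+o_P(\rho_n).
$$

THEOREM 1. (i) *Under* (C1)–(C5), *$\hat\beta\to\beta^0$ in probability.*

(ii) *Under* (C1)–(C6),

$$
\hat\beta-\beta^0=\Lambda^{-1}(\langle R_i\rangle+\Delta_n)+o_P(\rho_n). \tag{4}
$$

*In particular, if $b_n=O(n^{-1/2})$, then $\hat\beta$ is root $n$-consistent and*

$$
\sqrt n(\hat\beta-\beta^0-\Lambda^{-1}\Delta_n)\xrightarrow{\mathcal D}N(0,\Sigma),\qquad \Sigma=\sigma^2\Lambda^{-1}+\Lambda^{-1}\Gamma\Lambda^{-1}. \tag{5}
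$$

*If $b_n=o(n^{-1/2})$, the term $\Lambda^{-1}\Delta_n$ can be omitted.*

REMARK 1. The covariance printed in CGLZ is

$$
\Sigma+\tfrac14\Lambda^{-1}\Omega\Lambda^{-1}+\tfrac12\sigma^2\Lambda^{-1}(\eta\zeta^\tau+\zeta\eta^\tau)\Lambda^{-1}, \tag{6}
$$

where $\Omega=\operatorname{Var}(\sum_r\gamma_rZ_r/\mu_r)$, $\eta=\gamma_0/\mu_0$ and $\zeta=\mathbb Ef_\beta$. The last two terms, which they call $A$ and $C$, should be deleted.

REMARK 2. CGLZ use a fourth-order kernel and bandwidths in the range

$$
cn^{-1/4}\log n\le h\le Cn^{-1/8}. \tag{7}
$$

They assume that the distortions and the density $p_U$ of $U$ have Lipschitz third derivatives. Their proof takes for granted that, uniformly in $u$,

$$
\mathbb EK_h(u-U)=p_U(u)+O(h^4),\qquad \mathbb E[K_h(u-U)\phi_r(U)]=\phi_r(u)p_U(u)+O(h^4). \tag{8}
$$

Whenever (8) holds, $b_n=O(h^4)$. Theorem 1 then gives root $n$-consistency throughout (7), and it gives $\sqrt n(\hat\beta-\beta^0)\to N(0,\Sigma)$ in distribution as soon as $h=o(n^{-1/8})$.

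Under their smoothness assumptions, Taylor's formula gives (8) if the support of $U$ has no boundary. We allow $U$ to take values on a circle in order to cover this reading. On an interval, (8) holds only at distance at least $h$ from the ends. In the two remaining strips $B_r=O(h)$, so $b_n=O(h^2)$. The bias is then negligible for $h=n^{-1/3}$, say, which our conditions allow if $\mathbb E|Z|^3<\infty$. If every $\phi_r'$ vanishes at the ends, the same reasoning gives $b_n=O(h^3)$. If every $\phi_r''$ vanishes there too, it gives $b_n=O(h^4)$.

**3. Empirical likelihood-based confidence region.** CGLZ construct confidence regions from

$$
\hat l(\beta)=-2\max\Big\{\sum_i\log(np_i):\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_i\,m(\hat Z_i,\beta)=0\Big\}.
$$

THEOREM 2. *Suppose that* (C1)–(C6) *hold, $\sigma^2>0$ and $b_n=o(n^{-1/2})$. Then*

$$
\hat l(\beta^0)\xrightarrow{\mathcal D}Q^\tau(\sigma^2\Lambda)^{-1}Q,\qquad Q\sim N(0,\sigma^2\Lambda+\Gamma).
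$$

The limit is a sum of independent $\chi^2_1$ variables with weights $1+\lambda_k$, where the $\lambda_k\ge0$ are the eigenvalues of $(\sigma^2\Lambda)^{-1}\Gamma$. It agrees with the $\chi^2_p$ limit in Theorem 3 of CGLZ only when $\Gamma=0$. Otherwise, regions calibrated by $\chi_p^2$ undercover asymptotically. The discrepancy arises in their display (43), where a sum of outer products is replaced by the outer product of a sum.

**4. Counterexamples.** The following examples satisfy conditions (A1)–(A8) of CGLZ. In each, $p=q=1$, $\Theta=[0,2]$, $\beta^0=1$, $\phi_1=1$ and $\varepsilon\sim N(0,1)$. The variable $U$ is uniform on $[0,1]$ or on the circle $\mathbb R/\mathbb Z$, and $h$ satisfies (7). We use the kernel from their simulations,

$$
K(t)=\tfrac{15}{32}(3-7t^2)(1-t^2),\qquad |t|\le1 .
$$

On $[0,1]$, the function $\kappa(t)=\int_{-1}^tK$ increases from $1/2$ until $t=\sqrt{3/7}$ and then decreases to $1$. Hence (C4) holds.

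EXAMPLE 4.1 (The covariance). Let $f(x,\beta)=\beta$, and let $X$ be bounded with nonzero mean. Then $\Lambda=\gamma_0=\mu_0=1$ and $\gamma_1=0$. If $\psi=1$, then $b_n=0$ and the limiting variance is $1$. Formula (6) gives $9/4$.

If instead $\psi(u)=1+\frac12\cos2\pi u$ and $h=n^{-1/5}$, then $b_n=O(h^3)=o(n^{-1/2})$ and $\Gamma=1/4$. Thus $\hat l(\beta^0)$ has the limit $\frac54\chi_1^2$. Both conclusions hold on the interval and on the circle.

EXAMPLE 4.2 (The bias). Keep the same $f$ and $X$, and take $\psi(u)=u+\frac12$ on $[0,1]$. Put

$$
\nu(t)=\int_{-1}^tvK(v)\,dv=\tfrac5{64}(1-t^2)^2(7t^2-1).
$$

Then $B_0=0$ on $[h,1-h]$, while for $0\le t\le1$,

$$
B_0(th)=\frac{2h\nu(t)}{\kappa(t)}+O(h^2),\qquad B_0(1-th)=-\frac{2h\nu(t)}{3\kappa(t)}+O(h^2).
$$

Therefore $\Delta_n=\frac43Jh^2+O(h^3)$, where $J=\int_0^1\nu/\kappa$. Let $t_0=7^{-1/2}$. Since $\kappa(t_0)\approx0.95<1$, both $\nu$ and $\kappa-\kappa(t_0)$ are negative on $(0,t_0)$ and positive on $(t_0,1)$. As $\int_0^1\nu=0$,

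$$
J=\int_0^1\nu(t)\Big\{\frac1{\kappa(t)}-\frac1{\kappa(t_0)}\Big\}dt<0 .
$$

In the range (7), $\sqrt n\,h^2\to\infty$, so (4) gives $(\hat\beta-1)/h^2\to4J/3$ in probability. Root $n$-consistency thus fails for every bandwidth in that range.

On the circle, the bias still matters at $h=n^{-1/8}$. Take $\psi(u)=1+\frac12\cos2\pi u$. Since $\int t^4K(t)\,dt=-1/21$, Taylor's formula gives

$$
\sqrt n\,\Delta_n\to\frac{(2\pi)^4}{504}\{1-\mathbb E[1/\psi(U)]\},
$$

which is negative by Jensen's inequality.

EXAMPLE 4.3 (The moments). Let $f(x,\beta)=\beta x$, $\psi=1$ and $P(X>x)=x^{-2.1}$ for $x\ge1$. Then $b_n=0$ and (C1)–(C5) hold, but (C6) fails. In the notation of Lemma A.2,

$$
\hat X_i(\hat Y_i-\hat X_i)=X_i\varepsilon_i(1+\delta_{0i}+\delta_{1i})+X_i^2(\delta_{0i}-\delta_{1i})+O\{(X_i^2+|X_i\varepsilon_i|)(\delta_{0i}^2+\delta_{1i}^2)\}.
$$

Here $X$ and $Y$ have the same mean $\mu$ and the same matrix $(s_{ij})$. Apply part (iii) of that lemma to the first term and part (ii) to the others. This gives

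$$
G_n(1)=-\mu^{-1}\sum_jw_j\varepsilon_j+O_P(\sqrt n),\qquad w_j=\sum_iX_i^2s_{ij}.
$$

Given all the $X_i$ and $U_i$, the sum over $j$ is normal with variance $\sum_jw_j^2$.

Let $M=X_{i^*}^2$ be the largest of the $X_i^2$. With probability tending to one, $M\ge n^{0.95}$. Because $X$ and $U$ are independent, the other $X_i^2$ with $|U_i-U_{i^*}|\le2h$ have sum $O_P(nh)=o_P(M)$. Hence, with probability tending to one, $w_j\ge cM/(nh)$ whenever $|U_j-U_{i^*}|\le h/2$, and there are at least $cnh$ such indices $j$. It follows that

$$
\sum_jw_j^2\ge cM^2/(nh)\ge cn^{1.025}.
$$

By consistency, $\hat\beta-1=G_n(1)/\sum_i\hat X_i^2$ with probability tending to one, and the denominator is $O_P(n)$. Thus $\sqrt n|\hat\beta-1|\to\infty$ in probability.

**5. Concluding remarks.** The proof explains the form of the limit. Apart from bias, dividing by the local mean contributes an average relative error of $-(\langle Z_{ri}\rangle-\mu_r)/\mu_r$. Multiplying by the global mean contributes $(\langle\widetilde Z_{ri}\rangle-\mu_r)/\mu_r$. Only $\widetilde Z_r-Z_r$ survives, so adjusting undistorted data costs nothing to first order. The efficiency comparison in Theorem 2 of CGLZ rests on (6) and should be recomputed from (5). We do not pursue that here.

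## APPENDIX

We use the following conditions. The letters $c$ and $C$ denote positive constants that may change from line to line.

(C1) The functions $f$, $f_\beta$, $f_{\beta\beta}$ are continuous, and $f_x$, $f_{xx}$, $f_{\beta x}$, $f_{\beta xx}$, $f_{\beta\beta x}$ are continuous and bounded, on $\mathbb R^q\times\Theta$.

(C2) The set $\Theta$ is compact. The point $\beta^0$ is interior to it and is the only zero of $\mathbb E\{f(X,\beta)-f(X,\beta^0)\}^2$. The matrix $\Lambda$ is positive definite.

(C3) The variable $U$ has a continuous positive density $p_U$ on $I$, which is a compact interval or the circle $\mathbb R/\mathbb Z$. Each $\phi_r$ is positive and Lipschitz on $I$.

(C4) The kernel $K$ is continuous, even, supported in $[-1,1]$ and has integral one. If $I$ is an interval, $\kappa(t)=\int_{-1}^tK>0$ for $0\le t\le1$.

(C5) Each $\mu_r\neq0$, and $h\to0$. For some $\alpha\in[2,4)$, $\mathbb E|Z|^\alpha<\infty$ and $h\ge cn^{1/\alpha-3/4}$. In particular, $nh^2\to\infty$.

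(C6) The variables $Yf_\beta$ and $X_rf_{x_r}f_\beta$ are square integrable, and $|X|^2|f_\beta|$ and $|\varepsilon|^3$ are integrable.

Conditions (C1) and (C2) come from (A1), (A3) and (A4) of CGLZ, with continuity of the derivatives and interiority of $\beta^0$ made explicit. Condition (C3) weakens their (A5), which must be read on the support of $U$ because no density on $\mathbb R$ is bounded below by a positive constant. Their (A7) and (A8) imply (C5) with $\alpha=2$.

Condition (C4) drops their requirement that $K$ have order four. On an interval it adds the positivity of $\kappa$, which keeps the denominators in (2) away from zero near the ends. CGLZ obtain this from uniform consistency of the density estimate, which fails there.

Condition (C6) states what their proof uses tacitly. Their projections need the square integrability, their bound on $D_2$ needs $\mathbb E[|X|^2|f_\beta|]<\infty$, and their (A2) covers $\varepsilon$. It follows from their conditions whenever $\mathbb E|X|^4<\infty$ or $f_\beta$ is bounded.

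The first lemma gives uniform convergence, with no rate.

LEMMA A.1. *Let $L$ be continuous with compact support, and put $L_h(u)=L(u/h)/h$. Let $(T_j,U_j)$ be independent copies of $(T,U)$, where $\mathbb ET^2<\infty$ and $\mathbb E(|T|\mid U)\le C$. Under* (C3) *and* (C5),

$$
\sup_u\Big|n^{-1}\sum_jT_jL_h(u-U_j)-\mathbb E[TL_h(u-U)]\Big|=o_P(1).
$$

PROOF OF LEMMA A.1. It suffices to work on the line, since on the circle the kernel is a sum of three translates. If $L$ is smooth, then $L(x)=\int e^{\mathrm ivx}\lambda(v)\,dv$ with $\lambda$ integrable. The supremum is then at most

$$
h^{-1}\int|\lambda(v)|\,\Big|n^{-1}\sum_jT_je^{-\mathrm ivU_j/h}-\mathbb E[Te^{-\mathrm ivU/h}]\Big|\,dv .
$$

This has mean at most $\|\lambda\|_1\{\mathbb ET^2/(nh^2)\}^{1/2}\to0$.

For general $L$, fix a smooth compactly supported $M\ge0$ that equals one near the support of $L$. Given $\epsilon>0$, choose a smooth $L^*$ with $|L-L^*|\le\epsilon M$. By the smooth case applied to $M$ and $|T|$, replacing $L$ by $L^*$ changes the supremum by at most $\epsilon\{C+o_P(1)\}$. $\square$

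Now fix $r$ and drop it from the notation. Write $\phi_i=\phi(U_i)$, $B_i=B(U_i)$ and $\xi_i=Z_i/\mu-1$. The following quantities depend only on $\mathcal U=(U_1,\dots,U_n)$:

$$
k_{ij}=\frac{K_h(U_i-U_j)}n,\qquad g_i=\sum_jk_{ij}\phi_j,\qquad s_{ij}=\frac{k_{ij}\phi_j}{g_i},\qquad a_i=\frac1{g_i}\sum_jk_{ij}(\phi_i-\phi_j).
$$

Put $e_i=\sum_js_{ij}\xi_j$ and $t_n=\langle\widetilde Z_i\rangle/\mu-1$. Then $\phi_i\sum_jk_{ij}=g_i(1+a_i)$ and $\sum_jk_{ij}\widetilde Z_j=\mu g_i(1+e_i)$. Thus (2) becomes the exact identity

$$
\hat Z_i=Z_i(1+\delta_i),\qquad 1+\delta_i=\frac{(1+t_n)(1+a_i)}{1+e_i}. \tag{9}
$$

LEMMA A.2. *Assume* (C3)–(C5). *Let $V_i=V(X_i,\varepsilon_i)\ge0$ be integrable, and let $W_i=W(X_i,\varepsilon_i)$ be square integrable. Then:*

(i) $\max_i|\delta_i|=o_P(1)$;

(ii) $\langle V_i\delta_i^2\rangle+\langle V_i|\delta_i-t_n-B_i+e_i|\rangle=o_P(\rho_n)$;

(iii) $\langle W_i\delta_i\rangle=\mathbb E[W]\,\{\langle\widetilde Z_i-Z_i\rangle/\mu+\mathbb EB(U)\}+o_P(\rho_n)$.

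PROOF OF LEMMA A.2. Conditioning on $\mathcal U$ does not change the law of the $(X_i,\varepsilon_i)$. Throughout, Markov's inequality turns bounds on conditional moments into bounds in probability.

STEP 1 (The matrix). Let $g(u)=\mathbb E[K_h(u-U)\phi(U)]$. By uniform continuity,

$$
g(u)=\phi(u)p_U(u)\int_IK_h(u-v)\,dv+o(1)
$$

uniformly on $I$. The integral equals $\kappa(t)$ at distance $th\le h$ from an end, and equals one elsewhere. Hence $c\le g\le C$ for large $n$, and $|B|\le Ch$ because $\phi$ is Lipschitz.

Lemma A.1 gives $\max_i|g_i-g(U_i)|=o_P(1)$ and $\max_i\sum_j|k_{ij}|\le C+o_P(1)$. We may therefore work on an event, determined by $\mathcal U$ and of probability tending to one, on which

$$
c\le g_i\le C,\qquad |s_{ij}|\le\frac C{nh},\qquad \sum_js_{ij}^2\le\frac C{nh},\qquad \sum_i|s_{ij}|\le C,\qquad |a_i|\le Ch. \tag{10}
$$

Consider the column sums $c_j=\sum_is_{ij}$. Suppose that $U_j$ is at least $2h$ from the ends. Then $g_i=\phi_jp_U(U_j)+o_P(1)$ whenever $k_{ij}\ne0$, and $\sum_ik_{ij}=p_U(U_j)+o_P(1)$ by Lemma A.1. Both statements are uniform, so $c_j=1+o_P(1)$ uniformly over these $j$. The other columns number $O_P(nh)$ and have bounded sums. Thus

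$$
\sum_j(c_j-1)^2=o_P(n). \tag{11}
$$

Lemma A.1 with $T=\phi(U)\xi$ gives $\max_i|e_i|=o_P(1)$. Also $t_n=O_P(n^{-1/2})$, since $\mathbb E\widetilde Z=\mu$. Now (9) proves (i). It also shows that, with probability tending to one, for all $i$,

$$
\delta_i^2+|\delta_i-t_n-a_i+e_i|\le C(t_n^2+a_i^2+e_i^2). \tag{12}
$$

STEP 2 (Proof of (ii)). Given $U_i$, the quantity $g_ia_i$ is a sum of $n-1$ independent terms. Each has mean $g(U_i)B_i/n$. Each has second moment at most $Ch/n^2$, because $|\phi_i-\phi_j|\le Ch$ whenever $k_{ij}\neq0$. Consequently,

$$
\mathbb E|g_ia_i-g(U_i)B_i|\le C\sqrt{h/n}=o(n^{-1/2}).
$$

Since $g_i\ge c$, $\max_i|g_i-g(U_i)|=o_P(1)$ and $\langle|B_i|\rangle=O_P(b_n)$, we obtain

$$
\langle|a_i-B_i|\rangle=o_P(\rho_n),\qquad \langle a_i^2\rangle\le Ch\langle|a_i|\rangle=o_P(\rho_n).
$$

Conditioning on $\mathcal U$ shows that both averages remain $o_P(\rho_n)$ when the weights $V_i$ are inserted.

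Next write $e_i=s_{ii}\xi_i+e_i'$. A finite $\alpha$th moment implies $\max_i|\xi_i|=o_P(n^{1/\alpha})$. Hence $\max_i|s_{ii}\xi_i|=o_P(n^{-1/4})$, by (10) and (C5). Given $\mathcal U$, the sum $e_i'$ is independent of $V_i$, so

$$
\mathbb E[V_i(e_i')^2\mid\mathcal U]=\mathbb E[V]\,\mathbb E[\xi^2]\sum_{j\ne i}s_{ij}^2\le\frac C{nh}=o(n^{-1/2}).
$$

Thus $\langle V_ie_i^2\rangle=o_P(n^{-1/2})$. Finally, $t_n^2\langle V_i\rangle=O_P(n^{-1})$. These bounds and (12) prove (ii).

STEP 3 (Proof of (iii)). Put $w=\mathbb EW$ and $W_i'=W_i-w$. Then

$$
\sum_iW_ie_i-w\sum_j\xi_j=w\sum_j(c_j-1)\xi_j+\sum_is_{ii}W_i'\xi_i+\sum_{i\ne j}s_{ij}W_i'\xi_j .
$$

Given $\mathcal U$, the first term on the right is centered with variance $o_P(n)$, by (11). The second is $O_P(1/h)$, since $\mathbb E|W'\xi|<\infty$. In the third, two summands are conditionally orthogonal unless they involve the same unordered pair of indices. Its conditional second moment is therefore at most $C\sum_{i,j}s_{ij}^2\le C/h$. All three terms are $o_P(\sqrt n)$, so

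$$
\langle W_ie_i\rangle=w\langle\xi_i\rangle+o_P(n^{-1/2}).
$$

Moreover, $t_n\langle W_i\rangle=wt_n+o_P(n^{-1/2})$ and $\langle W_iB_i\rangle=w\,\mathbb EB(U)+O_P(hn^{-1/2})$. Apply (ii) with $V=|W|$, and note that $t_n-\langle\xi_i\rangle=\langle\widetilde Z_i-Z_i\rangle/\mu$. $\square$

PROOF OF PROPOSITION 1. We restore the index $r$. The two factors of $m(z,\beta^0)$ have bounded first and second derivatives in $z$. Under a change $d$ in $z$, each therefore changes by $O(|d|)$, and differs from its linear approximation by $O(|d|^2)$. Multiply the two expansions at $Z_i$, with $d_r=Z_{ri}\delta_{ri}$, to get

$$
\Big|m(\hat Z_i,\beta^0)-m(Z_i,\beta^0)-\sum_rW_{ri}\delta_{ri}\Big|\le CV_i\sum_r\delta_{ri}^2, \tag{13}
$$

where

$$
W_0=Yf_\beta,\qquad W_r=X_r(\varepsilon f_{\beta x_r}-f_{x_r}f_\beta)\quad(r\ge1),\qquad V=(1+|\varepsilon|+|f_\beta|)|Z|^2 .
$$

We have $\mathbb EW_r=\gamma_r$ and $|Z|\le C(1+|X|+|\varepsilon|)$. By (C6) and the independence of $X$ and $\varepsilon$, each $W_r$ is square integrable and $V$ is integrable. Average over $i$. Lemma A.2(ii) bounds the right side of (13), and Lemma A.2(iii) evaluates the linear terms. Since $m(Z,\beta^0)=\varepsilon f_\beta$, the proposition follows. $\square$

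PROOF OF THEOREM 1. We use the uniform law of large numbers [Jennrich (1969), Theorem 2]. It states that if $\Theta$ is compact, $H(z,\beta)$ is measurable in $z$ and continuous in $\beta$, and $\mathbb E\sup_\beta|H(Z,\beta)|<\infty$, then almost surely $\langle H(Z_i,\beta)\rangle\to\mathbb EH(Z,\beta)$ uniformly on $\Theta$. The limit is continuous by dominated convergence.

By (C1), $y-f$ and the entries of $f_\beta$ and $f_{\beta\beta}$ are Lipschitz in $z$ and bounded by $C(1+|z|)$, uniformly in $\beta$. Let $H$ be a product of two of these functions. When all $|\delta_{ri}|\le1$,

$$
|H(\hat Z_i,\beta)-H(Z_i,\beta)|\le C(1+|Z_i|)^2\max_r|\delta_{ri}| .
$$

Lemma A.2(i) and the uniform law therefore give

$$
\sup_\beta|\langle H(\hat Z_i,\beta)\rangle-\mathbb EH(Z,\beta)|=o_P(1). \tag{14}
$$

PROOF OF (i). Take $H=(y-f)^2$. The averaged least squares criterion converges uniformly to $\sigma^2+\mathbb E\{f(X,\beta)-f(X,\beta^0)\}^2$. This continuous function has the unique minimizer $\beta^0$ on the compact set $\Theta$, so $\hat\beta\to\beta^0$ in probability.

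PROOF OF (ii). With probability tending to one, $\hat\beta$ lies in a ball about $\beta^0$ interior to $\Theta$, and $G_n(\hat\beta)=0$. Relation (14) applies to the entries of

$$
\partial m/\partial\beta^\tau=(y-f)f_{\beta\beta}-f_\beta f_\beta^\tau ,
$$

whose mean is continuous in $\beta$ and equals $-\Lambda$ at $\beta^0$. Integrating along the segment from $\beta^0$ to $\hat\beta$ gives

$$
n^{-1}G_n(\beta^0)=\{\Lambda+o_P(1)\}(\hat\beta-\beta^0).
$$

Proposition 1 now yields (4), since $\langle R_i\rangle+\Delta_n=O_P(\rho_n)$. Because $\mathbb E\phi_r(U)=1$, we have $\mathbb E[D\mid X,\varepsilon]=0$. Hence $R$ has mean zero and covariance $\sigma^2\Lambda+\Gamma$, and the central limit theorem gives (5). The remaining assertions follow from $\Delta_n=O(b_n)$. $\square$

PROOF OF THEOREM 2. We use Theorem 2.1 of Hjort, McKeague and Van Keilegom (2009). Suppose that random vectors $v_{ni}$ satisfy

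$$
\sum_iv_{ni}\xrightarrow{\mathcal D}Q,\qquad \sum_iv_{ni}v_{ni}^\tau\xrightarrow{P}S,\qquad \max_i|v_{ni}|\xrightarrow{P}0, \tag{15}
$$

with $Q$ nondegenerate and $S$ positive definite. Suppose also that zero is interior to their convex hull with probability tending to one. That theorem states that minus twice the log empirical likelihood ratio for mean zero then converges in distribution to $Q^\tau S^{-1}Q$.

Take $v_{ni}=n^{-1/2}m(\hat Z_i,\beta^0)$. Proposition 1 gives the first limit in (15). By Lemma A.2, the right sides of (13) have sum $o_P(\sqrt n)$, and $\sum_i|W_{ri}\delta_{ri}|^2=o_P(n)$. Therefore

$$
\sum_i|m(\hat Z_i,\beta^0)-m(Z_i,\beta^0)|^2=o_P(n).
$$

The $m(Z_i,\beta^0)$ are independent and identically distributed with second moment matrix $\sigma^2\Lambda$. The other two limits in (15) follow, with $S=\sigma^2\Lambda$.

If zero is not interior to the convex hull, some unit vector $a$ has $a^\tau v_{ni}\ge0$ for every $i$. Then

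$$
\sum_i(a^\tau v_{ni})^2\le\max_i|v_{ni}|\,\Big|\sum_iv_{ni}\Big|=o_P(1).
$$

Since $S$ is positive definite, this event has probability tending to zero. $\square$
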